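# A short construction of Salem sets without arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shmerkin proved that there are Salem sets of every dimension $t\in(0,1]$ with no three-term arithmetic progression. They carry an Ahlfors regular measure when $t<1$ and a Frostman measure when $t=1$. We give a short, self-contained proof of the full result. We add a small smooth random error to each digit of a Cantor set built from Behrend sets. The geometric assertions then follow from one inequality, valid for every outcome. The Fourier decay follows from one moment estimate, which uses a single level of the construction for each frequency.

## 1. Introduction

Write $e(x)=e^{-2\pi i x}$ and $\widehat\mu(\xi)=\int e(\xi x)\,d\mu(x)$. Call a set *progression-free* if its only solutions of $x+z=2y$ are those with $x=y=z$. The following statement combines Theorems A and B of Shmerkin [12].

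**Theorem.** *For every $t\in(0,1]$ there is a Borel probability measure $\mu$ on $[0,1]$ with the following properties.*

**(i)** *For every $\sigma<t/2$ there is $C_\sigma$ such that $|\widehat\mu(k)|\le C_\sigma|k|^{-\sigma}$ for all $k\in\mathbb Z\setminus\{0\}$.*

**(ii)** *If $t<1$, there is $C$ such that, for all $0<r\le1$,*
$$\mu(x-r,x+r)\le Cr^t\quad(x\in\mathbb R),\qquad \mu(x-r,x+r)\ge C^{-1}r^t\quad(x\in\operatorname{supp}\mu).$$
*If $t=1$, then for every $s\in(0,1)$ there is $C_s$ such that $\mu(x-r,x+r)\le C_sr^s$ for all $x\in\mathbb R$ and $0<r\le1$.*

**(iii)** *The support of $\mu$ is progression-free.*

*The same holds on $\mathbb R/\mathbb Z$.*

In particular, $\operatorname{supp}\mu$ is a Salem set of dimension $t$.

### Previous work

Keleti [7] constructed compact progression-free sets of Hausdorff dimension $1$. Łaba and Pramanik [8] showed that Fourier decay and mass decay force progressions when the exponents are large enough in terms of the constants. Shmerkin's theorem shows that this dependence on the constants cannot be removed.

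Shmerkin builds a Cantor set on a grid, applying an independent random cyclic shift to a Behrend set [2] inside each construction interval. The Fourier decay comes from a martingale theorem [12, Theorem 2.1], adapted from Shmerkin and Suomala [13].

The later avoidance results of Fraser, Shmerkin and Yavicoli [5] and of Liang and Pramanik [10] use the same randomization and quote that theorem. Lai, Shi and Xie [9] recently constructed deterministic Cantor-type Salem sets using the Weil bound, but their main theorem asserts neither avoidance nor Ahlfors regularity. To my knowledge, the argument of [12] is the simplest previous proof of the Theorem.

### What is new

The contribution is the proof. We drop the grid and replace the cyclic shifts by small errors with a smooth density. A shift by a multiple of $1/Q$ has no effect at frequencies in $Q\mathbb Z$. A smooth error of size $r$, in contrast, randomizes the phase at every frequency much larger than $1/r$. This gives the following simplifications.

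| Task | In [12] | Here |
|---|---|---|
| Fourier decay | Martingale approximations, Hoeffding's inequality, a union bound, reduction of frequencies modulo the grid size, and summation over all levels | The moment bound (6), at one level |
| No progressions | A cyclic interval version of Behrend's example, and almost sure exclusion of grid endpoints | Inequality (5), for every outcome |
| Exact Ahlfors regularity | Adaptive insertion of levels with a single child | A constant real contraction ratio |

The ingredients have precedents. Combining Behrend sets with random translations is Shmerkin's idea, and [5] shows that Cantor sets with Behrend digits avoid even approximate progressions. The use of high moments to prove Fourier decay goes back to Salem [11] and Kahane [14]. Bluhm [3] used random translations to construct Salem sets. Independent errors at each vertex of the coding tree appear in Jordan, Pollicott and Simon [6], and Bárány and Rams [1] exploit the Fourier decay of their law. The closest relative of (6) is Ekström's moment estimate for randomly enlarged gaps [4], which also relies on separating the points in the moment expansion.

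No result from these works is assumed below. Even Behrend's construction is included.

## 2. Proof of the Theorem

### Step 1. Digits and scales

**Lemma 1** (Behrend). *For each integer $d\ge1$ there is a progression-free set $B_d\subset\{0,\dots,2^{d^2+d}-1\}$ with $|B_d|\ge2^{d^2-3d}$.*

*Proof.* Let $q=2^d$. On $\{0,\dots,q-1\}^d$, the squared Euclidean norm takes at most $dq^2\le q^3$ values. So some sphere contains at least $q^{d-3}$ of these vectors. Read them as integers in base $2q$ to obtain $B_d$. Adding two such integers involves no carries, so a solution of $x+z=2y$ in $B_d$ gives vectors with $u+w=2v$ on a sphere. This forces $u=v=w$. ∎

We choose progression-free sets $A_n\subset\{0,\dots,m_n-1\}$ and positive scales $r_0=1,r_1,r_2,\dots$ as follows. Write $N_n=|A_1|\cdots|A_n|$, with $N_0=1$.

- **If $t<1$,** fix $d$ so large that $N=|B_d|$ satisfies $N^{1/t}\ge10\cdot2^{d^2+d}$. Take $A_n=B_d$, $m_n=2^{d^2+d}$ and $r_n=N^{-n/t}$. Then $1/N_n=r_n^t=Nr_{n+1}^t$.

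- **If $t=1$,** take $A_n=B_n$, $m_n=2^{n^2+n}$ and $r_n=r_{n-1}/(10m_n)$. Then both $\log_2N_n$ and $\log_2(1/r_{n+1})$ equal $n^3/3+O(n^2)$.

In both cases,
$$m_nr_n\le r_{n-1}/10\qquad(n\ge1).\tag{1}$$
For $0<r\le1$, let $n(r)$ be the integer $n\ge0$ with $r_{n+1}<r\le r_n$. For every $s\in(0,t)$, and also for $s=t$ when $t<1$, our choices give $1/N_n\le C_sr_{n+1}^s$ for all $n\ge0$. For these $s$, therefore,
$$1/N_{n(r)}\le C_sr^s\qquad(0<r\le1).\tag{2}$$

### Step 2. The measure

Let $\Omega=\prod_{n\ge1}A_n$, and let $\nu$ be the product of the uniform probability measures on the sets $A_n$. For $a\in\Omega$, write $a|n$ for the word $(a_1,\dots,a_n)$.

Fix a probability density $\varphi\in C^\infty(\mathbb R)$ supported in $[0,1/10]$. To the nonempty finite words $w$, attach independent random variables $U_w\in[0,1/10]$ with density $\varphi$. Define
$$F(a)=\sum_{n\ge1}r_n\,(a_n+U_{a|n}),\qquad \mu=\nu\circ F^{-1}.$$

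By (1), the $j$th term lies in $[0,r_{j-1}/10]$, and $r_j\le r_{j-1}/10$. So the partial sum $F_n(a)$ of the first $n$ terms, which depends on $a$ only through $a|n$, satisfies
$$0\le F(a)-F_n(a)\le r_n/9\qquad(n\ge0).\tag{3}$$
Thus the series converges uniformly, and $F$ is jointly continuous in $a$ and $(U_w)$. The support of $\mu$ lies in the compact set $F(\Omega)\subset[0,1/9]$. Since $1/10+1/9<1/4$, we also have
$$F(a)=F_{n-1}(a)+r_n\bigl(a_n+\theta_n(a)\bigr),\qquad 0\le\theta_n(a)\le1/4.\tag{4}$$

### Step 3. Properties (ii) and (iii) hold for every outcome

Suppose that $a,b,c\in\Omega$ are not all equal. Let $n$ be the first index at which $a_n,b_n,c_n$ are not all equal. Since $A_n$ is progression-free, $a_n-2b_n+c_n$ is a nonzero integer. Apply (4) to $a$, $b$ and $c$. The terms $F_{n-1}$ agree, and $|\theta_n(a)-2\theta_n(b)+\theta_n(c)|\le1/2$. Hence
$$|F(a)-2F(b)+F(c)|\ge r_n/2.\tag{5}$$
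This proves (iii).

Taking $c=a$ in (5), and using that the scales decrease, we see that $|F(a)-F(b)|\ge r_n/4$ whenever $a|n\ne b|n$. Now let $0<r\le1$ and $n=n(r)$. The open interval $(x-r,x+r)$ has length at most $2r_n$, so the sequences that $F$ maps into it have at most $8$ different prefixes of length $n$. By (2),
$$\mu(x-r,x+r)\le8/N_n\le8C_sr^s.$$
This gives both upper bounds in (ii).

For the lower bound, let $t<1$ and $x=F(a)$. By (3), every $b$ with $b|(n+1)=a|(n+1)$ satisfies $|F(b)-x|\le r_{n+1}/9<r$. Therefore
$$\mu(x-r,x+r)\ge1/N_{n+1}=r_n^t/N\ge r^t/N.$$

### Step 4. Property (i) holds almost surely

**Lemma 2.** *For all integers $n\ge0$ and $p\ge1$, and all $\xi\in\mathbb R$,*
$$\mathbb E\,|\widehat\mu(\xi)|^{2p}\le|\widehat\varphi(r_n\xi)|+p^{2p}N_n^{-p}.\tag{6}$$

*Proof.* This is trivial for $n=0$, so let $n\ge1$. By Fubini's theorem,
$$\mathbb E\,|\widehat\mu(\xi)|^{2p}=\int_{\Omega^{2p}}\mathbb E\,e(\xi S)\;d\nu(a^1)\cdots d\nu(a^{2p}),\qquad S=\sum_{i=1}^{p}\bigl(F(a^i)-F(a^{p+i})\bigr).$$
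We split the integral according to the $2p$ words $a^1|n,\dots,a^{2p}|n$.

Suppose that some word $w$ occurs exactly once among them. Then $S=\pm r_nU_w+S'$, where $S'$ involves only the other variables $U_v$. By independence, $|\mathbb E\,e(\xi S)|\le|\widehat\varphi(r_n\xi)|$. These tuples contribute at most the first term of (6).

Otherwise, at most $p$ distinct words occur. Any such sequence of words is obtained by listing $p$ words, with repetitions allowed, and assigning each of the $2p$ positions to an entry of the list. So there are at most $N_n^p\,p^{2p}$ such sequences. Each has probability $N_n^{-2p}$ under $\nu^{\otimes 2p}$. Since $|\mathbb E\,e(\xi S)|\le1$, these tuples contribute at most the second term. ∎

Fix $0<\sigma<t/2$. Choose $s\in(0,t)$ and $\varepsilon\in(0,1)$ with $\beta:=s(1-\varepsilon)>2\sigma$. Then choose an integer $p$ with $p(\beta-2\sigma)\ge4$.

For $|\xi|\ge1$, take $n=n(|\xi|^{\varepsilon-1})$. By the definition of $n(r)$ and by (2),
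$$r_n|\xi|\ge|\xi|^{\varepsilon},\qquad 1/N_n\le C_s|\xi|^{-\beta}.$$
Since $\varphi$ is smooth and compactly supported, $\widehat\varphi$ decays faster than any power. Both terms in (6) are therefore $O(|\xi|^{-p\beta})$. Thus, with $C$ independent of $\xi$,
$$\mathbb E\Bigl[\bigl(|\xi|^{\sigma}|\widehat\mu(\xi)|\bigr)^{2p}\Bigr]\le C|\xi|^{-4}\qquad(|\xi|\ge1).\tag{7}$$

It follows that the series $\sum_{k\ne0}\bigl(|k|^\sigma|\widehat\mu(k)|\bigr)^{2p}$ has finite expectation. Almost surely it converges, so its terms are bounded. Applying this to a sequence $\sigma_j\uparrow t/2$ shows that (i) holds almost surely. Any outcome for which it holds gives the required measure on $[0,1]$.

### Step 5. The circle

Project $\mu$ to $\mathbb R/\mathbb Z$. Its Fourier coefficients are unchanged. In (ii), the lower bound persists and the upper bounds at most double, because the part of $[0,1/9]$ lying over an arc of radius $r$ is covered by two intervals of radius $r$. Finally, $|x-2y+z|\le2/9$ for $x,y,z\in[0,1/9]$. So $x+z\equiv2y\pmod1$ implies $x+z=2y$, and (iii) persists. The Theorem is proved. ∎

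**Remark (real frequencies).** The decay in (i) also holds almost surely for all real $|\xi|\ge1$. Sum (7) over $\xi=\sqrt j$, $j\ge1$, to obtain the bound at these points. Every $\xi\ge1$ satisfies $0\le\sqrt j-\xi\le1/\xi$ with $j=\lceil\xi^2\rceil$. Since $|\widehat\mu|$ is even and Lipschitz, and $\sigma<1$, the bound follows for all $|\xi|\ge1$.
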